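\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{\textsf{\upshape MSO}}
\newcommand{\Red}{\textnormal{\textsc{Reduction?}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\gad}{\mathfrak{g}}
\newcommand{\ctx}{\mathfrak{h}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\tp}{\mathfrak{tp}}
\newcommand{\ins}{\mathfrak{S}_\rho}
\newcommand{\pat}{\operatorname{pat}}

\title{Verifying Computational Reductions One Gadget at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can an algorithm tell whether replacing every edge of a graph by a given gadget
reduces a problem $P$ to a problem $P^\star$? Grange, Vehlken, Vortmeier, and
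Zeume showed that it can, for every fixed $P$ and every fixed $P^\star$ that is
definable in monadic second-order logic. Their proof rests on Shelah's
composition theorem for generalized sums. We give a short proof from first
principles, in which the copies of a gadget are exchanged one at a time. The
resulting algorithm merely tries the candidate on a fixed finite set of graphs,
and so finds a counterexample for every incorrect candidate. The same tools also
give the companion theorem on cookbook reductions and first-order targets.
\end{abstract}

\section{Introduction}

Many reductions between graph problems are local replacements. For instance,
\textsc{VertexCover} reduces to \textsc{FeedbackVertexSet} by turning each edge
into a triangle. With automated feedback for students in mind, Grange, Vehlken,
Vortmeier, and Zeume~\cite{GVVZ} asked when such constructions can be checked by
a machine. For fixed problems $P$ and $P^\star$ and a class $\calR$ of
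candidates, the task is the following.

\medskip
\begin{tabular}{rl}
\textit{Problem:} & $\Red(P,P^\star,\calR)$\\
\textit{Input:} & A candidate $\rho\in\calR$.\\
\textit{Question:} & Does $\calS\in P\Leftrightarrow\rho(\calS)\in P^\star$ hold
for all source instances $\calS$?
\end{tabular}
\medskip

Their main decidability result makes no assumption at all on the source problem.

\begin{theorem}[{\cite[Section 5.2]{GVVZ}}]\label{thm:main}
Let $P$ be any graph problem, let $P^\star$ be a graph problem definable in
monadic second-order logic (\MSO), and let $\calR$ consist of all edge gadget
reductions. Then $\Red(P,P^\star,\calR)$ is decidable.
\end{theorem}

The proof in~\cite{GVVZ} compares two gadgets by exchanging all of their copies
at once. It therefore needs a composition principle for unboundedly many parts:
the target graph is interpreted, with a quotient, in a generalized sum over the
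incidence structure of the source graph, and Shelah's theorem~\cite{Shelah} is
applied to that sum. A version that combines Ehrenfeucht--Fra\"iss\'e strategies
on all copies is also sketched there.

This paper makes two contributions.
\begin{itemize}
\item We prove Theorem~\ref{thm:main} without generalized sums, interpretations,
logical types, or games (Sections~\ref{sec:index} and~\ref{sec:proof}). If only
one copy is exchanged, it meets the rest of the graph in two nodes, and an
induction of a few lines handles that situation. No external result is used. The
proof also yields counterexamples, and polynomial running time whenever $P^\star$
is solvable in polynomial time (Section~\ref{sec:consequences}).
\item From the same two elementary lemmas we derive the companion theorem
of~\cite{GVVZ}, on cookbook reductions of bounded arity and first-order targets
(Section~\ref{sec:cookbook}). This part is not needed for
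Theorem~\ref{thm:main}.
\end{itemize}

\paragraph*{Related work}
Our ingredients are classical; what we add is the observation that they suffice
for verifying reductions. Lemma~\ref{lem:glue} is the two-terminal case of the
Myhill--Nerode property of \MSO, which goes back to Courcelle~\cite{Courcelle}
and to Abrahamson and Fellows~\cite{AF}. The latter argue by induction on
formulas and use finite test sets; see van Bevern et al.~\cite{BDFGR} for the
history and for the link to communication complexity. We include a full proof.
Its induction steps, isolated in Lemma~\ref{lem:closure}, are the product and
powerset constructions of automata theory, which also underlie the
Feferman--Vaught theorem~\cite{FV} for two factors. Replacing occurrences one by
one is a standard device as well. Boja\'nczyk~\cite[Section~3.1]{Bojanczyk} uses
it for hyperedge replacement, to show that two notions of recognizability agree.
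Running candidate reductions on test instances is established practice in
teaching tools, see, e.g.,~\cite{ZHD}. In the settings studied here, a suitable
finite set of tests is complete.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:index} provides the
two lemmas. Edge gadgets are treated in Section~\ref{sec:edge} and general
cookbook reductions in Section~\ref{sec:cookbook}. Section~\ref{sec:summary}
discusses uniformity.

\section{Preliminaries}\label{sec:prelim}

All structures are finite and have a finite relational schema. A \emph{problem}
is a class of structures that is closed under isomorphism. For a candidate $\rho$
we write $\rho^{-1}(P^\star)=\{\calS\mid\rho(\calS)\in P^\star\}$. Thus $\rho$ is
a reduction from $P$ to $P^\star$, or \emph{correct}, exactly if
$\rho^{-1}(P^\star)=P$. A \emph{counterexample} for $\rho$ is a structure that
lies in just one of these two classes. We put $[k]=\{1,\dots,k\}$.

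Graphs may be directed or undirected. A \emph{gadget} is a graph with two
distinct marked nodes $c$ and $d$, its \emph{terminals}. Its other nodes are
\emph{inner}. The \emph{edge gadget reduction} $\rho_\gad$ keeps the nodes of a
graph $G$ and replaces each edge $(u,v)$ by a new copy of the gadget $\gad$, in
which $c$ is identified with $u$ and $d$ with $v$. An undirected edge is replaced
once, in either direction; for this case~\cite{GVVZ} admits only symmetric
gadgets as candidates, so the direction is irrelevant. For any two gadgets $\ctx$
and $\gad$, the graph $\ctx\oplus\gad$ arises from their disjoint union by
identifying the two nodes $c$ and identifying the two nodes $d$. In both
constructions, an edge that is contributed several times is kept once.

As usual, we write \MSO{} formulas on graphs with set variables only. They are
built by $\neg$, $\wedge$, and $\exists Z$ from the atoms $Z\subseteq Z'$ and
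$E(Z,Z')$, where the latter says that some edge leads from $Z$ to $Z'$. Node
variables are simulated by singletons, which are definable from $\subseteq$.

\section{Finite index: A criterion for decidability}\label{sec:index}

Let $Q(x;y)$ be a predicate whose arguments are split into a left part $x$ and a
right part $y$. The \emph{column} of $y$ is $\{x\mid Q(x;y)\}$. We say that $Q$
has \emph{finite index} if it has only finitely many different columns.

\begin{lemma}\label{lem:tests}
Suppose that the predicate $\rho(\calS)\in P^\star$, with $\calS$ on the left and
$\rho\in\calR$ on the right, is decidable and has finite index. Then for every
$P$ there is a finite set $T$ that contains a counterexample for each incorrect
$\rho\in\calR$, and $\Red(P,P^\star,\calR)$ is decidable.
\end{lemma}

\begin{proof}
The column of $\rho$ is $\rho^{-1}(P^\star)$. For each of the finitely many
columns other than $P$, put into $T$ one structure on which that column and $P$
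disagree. The algorithm has the finite sets $T$ and $T\cap P$ built in. It
accepts $\rho$ if $\calS\in P\Leftrightarrow\rho(\calS)\in P^\star$ holds for all
$\calS\in T$, and rejects otherwise.
\end{proof}

Finite index can be established with three rules.

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}
\item[(a)] If the truth of $Q(x;y)$ is determined by $f(x)$ and $y$, for some
function $f$ with finite range, then $Q$ has finite index.
\item[(b)] If $Q(x;y)$ and $Q'(x;y)$ have finite index, then so do $\neg Q$ and
$Q\wedge Q'$.
\item[(c)] If $Q(x,u;\,y,v)$ has finite index, then so does
$\exists u\,\exists v\;Q(x,u;\,y,v)$. Here the range of $u$ may depend on $x$,
and the range of $v$ may depend on $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each column is a union of fibres of $f$. (b) Each new column is the
complement of an old column or the intersection of two old columns. (c) Project
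the columns of $Q$ along $(x,u)\mapsto x$. This gives finitely many sets, and
each new column is a union of some of them: the column of $y$ is the union, over
all $v$, of the projected columns of $(y,v)$.
\end{proof}

\section{Edge gadget reductions and monadic second-order targets}\label{sec:edge}

We first prove Theorem~\ref{thm:main} and then record what else the proof gives.

\subsection{From one copy of a gadget to all copies}\label{sec:proof}

Logic enters only through the following lemma about a single copy.

\begin{lemma}\label{lem:glue}
For every \MSO{} sentence $\varphi$, the predicate
$\ctx\oplus\gad\models\varphi$, with $\ctx$ on the left and $\gad$ on the right,
has finite index.
\end{lemma}

\begin{proof}
The sets of nodes of $\ctx\oplus\gad$ are exactly the unions $X\cup Y$ of a set
$X$ of nodes of $\ctx$ and a set $Y$ of inner nodes of $\gad$. Let the $X_i$ and
$Y_i$ range over such sets. We show by induction on $\psi(Z_1,\dots,Z_n)$ that
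\[
Q_\psi(\ctx,\bar X;\ \gad,\bar Y)\quad:\Longleftrightarrow\quad
\ctx\oplus\gad\models\psi(X_1\cup Y_1,\dots,X_n\cup Y_n)
\]
has finite index. Write $\partial X=X\cap\{c,d\}$.
\begin{itemize}
\item The atom $Z_i\subseteq Z_j$ holds if and only if $X_i\subseteq X_j$ and
$Y_i\subseteq Y_j$.
\item The atom $E(Z_i,Z_j)$ holds if and only if $\ctx$ has an edge from $X_i$ to
$X_j$, or $\gad$ has an edge from $\partial X_i\cup Y_i$ to
$\partial X_j\cup Y_j$.
\end{itemize}
In both cases the left part matters only through $\partial X_i$, $\partial X_j$,
and one truth value, so Lemma~\ref{lem:closure}(a) applies. Negation and
conjunction are covered by Lemma~\ref{lem:closure}(b). A quantifier $\exists Z$
amounts to $\exists X\,\exists Y$ and is covered by Lemma~\ref{lem:closure}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ define $P^\star$. Suppose that two gadgets $\gad$ and $\gad'$ have
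the same column in Lemma~\ref{lem:glue}, that is,
\begin{equation}\label{eq:swap}
\ctx\oplus\gad\in P^\star\iff\ctx\oplus\gad'\in P^\star
\qquad\text{for all gadgets }\ctx.
\end{equation}
Let $G$ be a graph with edges $e_1,\dots,e_m$. Obtain $G_i$ from $G$ by replacing
$e_1,\dots,e_i$ by copies of $\gad'$ and $e_{i+1},\dots,e_m$ by copies of $\gad$.
Then $G_0=\rho_\gad(G)$ and $G_m=\rho_{\gad'}(G)$.

Obtain the gadget $\ctx_i$ from $G$ by deleting $e_i$, replacing all other edges
as in $G_i$, and taking the ends of $e_i$ as terminals. Then
\[
G_{i-1}\cong\ctx_i\oplus\gad\qquad\text{and}\qquad G_i\cong\ctx_i\oplus\gad'.
\]
By~\eqref{eq:swap} we have $G_{i-1}\in P^\star\Leftrightarrow G_i\in P^\star$ for
all $i\in[m]$, and hence
$\rho_\gad(G)\in P^\star\Leftrightarrow\rho_{\gad'}(G)\in P^\star$.

So $\rho_\gad^{-1}(P^\star)$ depends only on the column of $\gad$, and by
Lemma~\ref{lem:glue} there are finitely many classes $\rho_\gad^{-1}(P^\star)$.
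Moreover, $\rho_\gad(G)\in P^\star$ can be decided by constructing $\rho_\gad(G)$
and evaluating $\varphi$. Now apply Lemma~\ref{lem:tests}.
\end{proof}

\subsection{Variants and consequences}\label{sec:consequences}

A candidate may also provide a separate gadget for each of a fixed finite number
of kinds of edges, such as one-way and two-way edges of a directed graph. The
same exchange shows that $\rho^{-1}(P^\star)$ depends only on the tuple of the
columns of these gadgets. Nor does it matter that there are exactly two
terminals: Lemma~\ref{lem:glue} and its proof hold for any fixed number. This
covers gadgets for loops and for hyperedges of bounded arity.

The algorithm of Lemma~\ref{lem:tests} asks a constant number of membership
queries to $P^\star$, each on a graph of size linear in that of $\gad$. We
therefore obtain the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, a counterexample can be computed for
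every incorrect candidate. If $P^\star$ is solvable in polynomial time, then
deciding correctness and finding the counterexample take polynomial time.
\end{corollary}

Finally, the proof uses only that $P^\star$ is decidable and that the predicate
$\ctx\oplus\gad\in P^\star$ has finite index. This can hold beyond \MSO.

\begin{example}
Hamiltonicity of simple undirected graphs is not definable in
\MSO~\cite[Chapter~7]{Libkin}. If $\ctx$ and $\gad$ both have inner nodes, then
$\{c,d\}$ separates these two sets of inner nodes in $\ctx\oplus\gad$. So
$\ctx\oplus\gad$ is Hamiltonian exactly if both $\ctx$ and $\gad$ have a
Hamiltonian path from $c$ to $d$. Only two gadgets have no inner nodes. The
column of any other gadget $\gad$ is thus determined by three bits: whether
$\gad$ has such a path, and which of those two gadgets lie in its column. Hence
the conclusion of Theorem~\ref{thm:main} also holds for this target.
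\end{example}

\section{Cookbook reductions and first-order targets}\label{sec:cookbook}

For first-order targets, \cite{GVVZ} allows a much larger class of candidates.

\begin{theorem}[{\cite[Section 5.2]{GVVZ}}]\label{thm:fo}
Fix schemas $\sigma,\sigma^\star$ and a number $r$, and let $\calR$ consist of
the cookbook reductions from $\sigma$ to $\sigma^\star$ of arity at most $r$.
Then $\Red(P,P^\star,\calR)$ is decidable for every $P$ and every first-order
definable $P^\star$.
\end{theorem}

The idea is that an element of $\rho(\calS)$ is a pair $(A,j)$, where $A$ comes
from $\calS$ and $j$ comes from $\rho$. A first-order quantifier therefore splits
into a left and a right quantifier, just as a set quantifier did in
Lemma~\ref{lem:glue}. This avoids the encoding of $\rho$ as a structure and the
interpretation that are used in~\cite{GVVZ}.

We recall the parts of the definition that we need. Each isomorphism type of
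$\sigma$-structures is represented by a fixed structure $\ty$ with a universe
$[k]$, and $\tp_\calS(A)$ denotes the type of the induced substructure
$\calS[A]$. A \emph{cookbook reduction} $\rho$ of arity at most $r$ has a
\emph{support}, which is a set of types with $k\le r$. To each $\ty$ in the
support it assigns a $\sigma^\star$-structure $\ins(\ty)$, whose elements are
pairs $(B,j)$ with $B\subseteq[k]$ and $j\ge1$. A structure $\calS^\star$ is an
\emph{output} of $\rho$ on $\calS$ if the following hold.
\begin{enumerate}
\item[(S1)] Its elements are the pairs $(A,j)$ for which $\ty=\tp_\calS(A)$ lies
in the support and $([|A|],j)$ is an element of $\ins(\ty)$.
\item[(S2)] Whenever $((A_1,j_1),\dots,(A_m,j_m))$ belongs to one of its
relations, $\tp_\calS(A_1\cup\dots\cup A_m)$ lies in the support.
\item[(S3)] Whenever $\ty=\tp_\calS(A)$ lies in the support, there is an
isomorphism $\pi_A\colon\ty\to\calS[A]$ for which
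$\hat\pi_A\colon(B,j)\mapsto(\pi_A(B),j)$ embeds $\ins(\ty)$ into $\calS^\star$
as an induced substructure.
\end{enumerate}
Conditions (P4) and (P5) of~\cite[Section~3.2]{GVVZ}, which are part of the
definition, include two further guarantees. First, elements are \emph{inherited}:
if $\ty$ and $\ty'=\tp_\ty(B)$ lie in the support and $([|B|],j)$ is an element
of $\ins(\ty')$, then $(B,j)$ is an element of $\ins(\ty)$. Second, every $\calS$
has an output, which is unique up to isomorphism and is denoted by $\rho(\calS)$.

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Let $\varphi$ define $P^\star$. An output can be found by exhaustive search, so
the predicate $\rho(\calS)\models\varphi$ is decidable. By Lemma~\ref{lem:tests}
it remains to show that it has finite index.

\smallskip\noindent\emph{Making the choices in (S3) explicit.}
A \emph{frame} $\pi$ of $\calS$ chooses an isomorphism
$\pi_A\colon\tp_\calS(A)\to\calS[A]$ for each $A$ with $|A|\le r$. For sets
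$A_1,\dots,A_m$ with union $A$, define the \emph{pattern}
\[
\pat(A_1,\dots,A_m)=\bigl(\tp_\calS(A),\,\pi_A^{-1}(A_1),\dots,\pi_A^{-1}(A_m)\bigr)
\]
if $|A|\le r$, and let the pattern be $\bot$ otherwise. For each $m$ there are
finitely many patterns. Let $\rho(\calS,\pi)$ have the universe given by (S1). A
tuple $((A_1,j_1),\dots,(A_m,j_m))$ of its elements belongs to its relation $R$
exactly if $\pat(A_1,\dots,A_m)=(\ty,B_1,\dots,B_m)$ with $\ty$ in the support
and $((B_1,j_1),\dots,(B_m,j_m))\in R^{\ins(\ty)}$. By construction:
\begin{enumerate}
\item[$(\ast)$] Membership in the universe and in the relations of
$\rho(\calS,\pi)$ is determined by $\rho$, the numbers $j_i$, and the patterns of
the sets involved.
\end{enumerate}

Say that $\pi$ \emph{fits} $\rho$ if the maps $\pi_A$ witness (S3) for
$\rho(\calS,\pi)$. In that case $\rho(\calS,\pi)$ is an output, since it always
satisfies (S1) and (S2). Conversely, given an output $\calS^\star$, extend its
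witnesses for (S3) to a frame $\pi$. Consider a tuple of elements $(A_i,j_i)$ and
let $A=\bigcup_iA_i$. If $\tp_\calS(A)$ is outside the support, the tuple is in
no relation of $\calS^\star$, by (S2). Otherwise all its entries are in the image
of $\hat\pi_A$, by (S1) and inheritance, so the relations containing it can be
read off from $\ins(\ty)$ with $\ty=\tp_\calS(A)$. Hence
$\calS^\star=\rho(\calS,\pi)$, and $\pi$ fits $\rho$. Altogether,
\begin{equation}\label{eq:frames}
\rho(\calS)\models\varphi\iff
\exists\pi\;\bigl(\pi\text{ fits }\rho\ \wedge\ \rho(\calS,\pi)\models\varphi\bigr).
\end{equation}
By Lemma~\ref{lem:closure}(b) and (c), the latter with a dummy variable $v$, it
suffices to show that both conjuncts in~\eqref{eq:frames} have finite index, with
$(\calS,\pi)$ on the left and $\rho$ on the right.

\smallskip\noindent\emph{The first conjunct.}
Let $a\ge1$ bound the arities in $\sigma^\star$. The \emph{table} of a set $A$
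with $|A|\le r$ consists of $\tp_\calS(A)$ and the map
$(B_1,\dots,B_m)\mapsto\pat(\pi_A(B_1),\dots,\pi_A(B_m))$, for $m\le a$ and
$B_i\subseteq[|A|]$. There are finitely many possible tables. The map $\hat\pi_A$
is always injective, so by $(\ast)$, whether it is an embedding is determined by
$\rho$ and the table of $A$. Thus Lemma~\ref{lem:closure}(a) applies, with
$f(\calS,\pi)$ the set of tables that occur.

\smallskip\noindent\emph{The second conjunct.}
Let $D(\calS,\pi,A_1,\dots,A_n;\,\rho,j_1,\dots,j_n)$ say that all $(A_i,j_i)$
are elements of $\rho(\calS,\pi)$. For a first-order formula
$\psi(z_1,\dots,z_n)$, let $Q_\psi$ say that $D$ holds and that these elements
satisfy $\psi$. By $(\ast)$, the predicate $D$ and the predicates $Q_\psi$ for
atomic $\psi$ depend on the left part only through a fixed number of patterns and
through the equalities among the $A_i$. They have finite index by
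Lemma~\ref{lem:closure}(a). Since
\[
Q_{\neg\psi}=D\wedge\neg Q_\psi,\qquad
Q_{\psi\wedge\chi}=Q_\psi\wedge Q_\chi,\qquad
Q_{\exists z_n\psi}=\exists A_n\,\exists j_n\;Q_\psi,
\]
Lemma~\ref{lem:closure}(b) and (c) give finite index for every $Q_\psi$, and in
particular for $Q_\varphi$.
\end{proof}

\section{Summary and discussion}\label{sec:summary}

Both decidability theorems have the same cause. Although there are infinitely
many candidates, only finitely many problems arise as $\rho^{-1}(P^\star)$, and
so finitely many tests expose every incorrect candidate. For edge gadgets, this
finiteness already follows from the behaviour of a single copy.

Like the list of correct types in~\cite{GVVZ}, the test set is shown to exist but
is not constructed. This cannot be avoided in general. For $P=\emptyset$, the
gadget that consists of the single edge $(c,d)$ is correct exactly if no finite
graph satisfies the sentence defining $P^\star$. By Trakhtenbrot's theorem
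(see~\cite[Chapter~9]{Libkin}), no algorithm can therefore compute a test set
from that sentence. For teaching, it would be useful to know small explicit test
sets for the pairs of problems that commonly appear in exercises.

\end{document}
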